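\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\g}{\mathsf g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The genus expansion for non-analytic potentials]{The genus expansion of the random matrix partition function for non-analytic potentials: optimal remainders and minimal smoothness}
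\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the partition function of the Hermitian one-matrix model for potentials of finite smoothness. For a one-cut regular potential of H\"older class $C^s$, with any $s>3/2$, we prove the genus expansion of Ercolani and McLaughlin with remainder $O(N^{1-2s/3})$. A factor $\log N$ is needed exactly when $s=9/2,15/2,\dots$, and the bound is attained for every $s$. We also find a necessary and sufficient condition on a modulus of continuity for the expansion to hold through a given genus. The proofs rest on a locality theorem, valid for any number of cuts: beyond its leading term, the free energy depends only on the support of the equilibrium measure, the masses of the cuts, and Taylor coefficients at the endpoints.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and Background}

This paper concerns the large $N$ behavior of the integral
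\begin{equation}\label{ZN}
Z_N(V)=\int_{\R^N}\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{i=1}^Ne^{-NV(\lambda_i)}\,d^N\lambda
\end{equation}
when the potential $V$ is not analytic. All potentials are real and continuous, with $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. We write $V_0(x)=x^2/2$ and $\hat Z_N(V)=Z_N(V)/Z_N(V_0)$. Ercolani and McLaughlin \cite[Theorem 1.1]{EM} proved that
\begin{equation}\label{genus}
\log\hat Z_N(V)\sim N^2e_0(V)+e_1(V)+N^{-2}e_2(V)+\cdots
\end{equation}
for polynomials $V$ in a small cone with vertex $V_0$. The expansion is now known for all analytic one-cut regular potentials \cite{BG1}. We determine how much of it survives when $V$ has finitely many derivatives.

The equilibrium measure $\mu$ of $V$ is the probability measure minimizing $\int V\,d\mu-\iint\log|x-x'|\,d\mu\,d\mu$. Let $I(V)$ be the minimum, $\Sigma$ the support of $\mu$, and $U(z)=\int\log|z-x|\,d\mu(x)$. We call $V$ \emph{regular} if the following hold.
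\begin{itemize}
\item $\Sigma$ is a union of $q<\infty$ disjoint compact intervals. We denote their masses by $\Omega=(\Omega_1,\dots,\Omega_q)$ and the set of their endpoints by $\cE$, and we put $d(z)=\dist(z,\cE)$.
\item $\mu$ has a density $\psi$, and $\psi/d^{1/2}$ is bounded above and below on $\Sigma$ by positive constants.
\item The function $\vp=V-2U+\mathrm{const}$, which vanishes on $\Sigma$ for the right constant, is positive off $\Sigma$.
\end{itemize}
If $q=1$ we say that $V$ is \emph{one-cut regular}. Smoothness is measured in the H\"older--Zygmund spaces $\Lambda^s=B^s_{\infty,\infty}$. For non-integer $s$ this is the H\"older space $C^s$, and for integer $s$ it contains $C^{s-1,1}$. Set
\[
\Delta_s(N)=\begin{cases}N^{1-2s/3}\log N,& s\in\{9/2,\,15/2,\,21/2,\dots\},\\ N^{1-2s/3},&\text{otherwise.}\end{cases}
\]
Our main results are Theorems \ref{main}, \ref{dini} and \ref{local}. The first gives the expansion with its optimal remainder.

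\begin{thm}\label{main}
Let $s>3/2$, and let $V$ be one-cut regular and of class $\Lambda^s$ in a neighborhood of $\Sigma$. Then there are numbers $e_g(V)$ such that, as $N\to\infty$,
\begin{equation}\label{mainexp}
\log\hat Z_N(V)=\sum_{g\ge0:\ 3g-3/2<s}N^{2-2g}e_g(V)+O\big(\Delta_s(N)\big).
\end{equation}
For every $s>3/2$ there is such a potential for which the remainder is at least $c\,\Delta_s(N)$ in absolute value, for some $c>0$ and all large $N$.
\end{thm}

\noindent{\bf Remark:} The coefficients are those of an analytic potential with the same behavior at the endpoints, except for $e_0=\frac34-I(V)$. Thus, if $\Sigma=[\alpha,\beta]$ and $\psi(x)=\frac1{2\pi}h(x)\sqrt{(x-\alpha)(\beta-x)}$, the formula of \cite{ACKM,BWW},
\begin{equation}\label{e1}
e_1=-\tfrac1{24}\log\big(h(\alpha)h(\beta)(\beta-\alpha)^4/256\big),
\end{equation}
holds as soon as $s>3/2$. Uniformity in $V$ and term-by-term differentiation are treated in Subsection \ref{param}.

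\subsection{Motivation: the strong Szeg\H o theorem}
Since $Z_N/N!$ is a Hankel determinant, \eqref{genus} is an analogue of the strong Szeg\H o theorem, as pointed out in \cite{EM}. For Toeplitz determinants the minimal smoothness of the symbol has long been known \cite{Ib}. The next theorem answers the corresponding question for \eqref{genus}, in every genus, in terms of moduli of continuity. A modulus of continuity is a nondecreasing subadditive function $\omega$ with $\omega(0+)=0$.

\begin{thm}\label{dini}
Let $G\ge1$ and let $\omega$ be a modulus of continuity. The following are equivalent.
\begin{enumerate}
\item[(i)] $\int_0^1\omega(\rho)\rho^{-3/2}\,d\rho<\infty$.
\item[(ii)] For every one-cut regular $V$ that has $3G-2$ derivatives near $\Sigma$, the last with modulus of continuity $O(\omega)$, there are numbers $e_0,\dots,e_G$ with
\[
\log\hat Z_N(V)=\sum_{g=0}^GN^{2-2g}e_g+o(N^{2-2G}).
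\]
\end{enumerate}
\end{thm}

In particular, the term of genus $G$ exists for all one-cut regular potentials of class $\Lambda^s$ if and only if $s>3G-3/2$.

\subsection{Motivation: the edge of the log-gas}
The exponent in \eqref{mainexp} has a simple interpretation. About one eigenvalue lies within $N^{-2/3}$ of an endpoint. On that scale a potential of class $\Lambda^s$ may differ from a polynomial by $N^{-2s/3}$, which changes the energy by $N^{1-2s/3}$. Theorem \ref{main} says that the roughness felt by all the other eigenvalues has no larger effect, once $N^2e_0$ has been removed.

\subsection{A short account of earlier work}
The expansion \eqref{genus} was predicted by Bessis, Itzykson and Zuber \cite{BIZ} in connection with the enumeration of maps. After \cite{APS,EM} it was extended by Bleher and Its \cite{BI}, and to all one-cut regular polynomials by Claeys, Grava and McLaughlin \cite{CGM}. Borot and Guionnet obtained complete expansions for regular potentials analytic near $\Sigma$, at every inverse temperature, for one cut \cite{BG1} and for several \cite{BG2}. See also \cite{Sh1,CFWW} for the constant term with several cuts.

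Loop equations and changes of variables also apply to sufficiently smooth potentials. Bekerman, Lebl\'e and Serfaty \cite{BLS} recover one-cut expansions of arbitrary order in this way; see also Guionnet's lectures \cite{Gu}. We therefore claim no novelty for the mere existence of an expansion for very smooth one-cut potentials. These methods spend derivatives at each step, and we know of no earlier result giving the true size of the remainder, or the least smoothness needed for any of the terms $e_g$, $g\ge1$. Asymptotics of the associated orthogonal polynomials were found by McLaughlin and Miller \cite{MM} for potentials with two Lipschitz derivatives; see also \cite{LL}. Colombo and Figalli \cite{CF} showed that regularity is generic among potentials of class $C^{2,\gamma}$.

\subsection{A locality theorem, and a change of variables}
Define
\[
R_N(V)=\log Z_N(V)+N^2I(V),\qquad u(x)=2\pi\mu((-\infty,x]),\qquad r=s-\tfrac32 .
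\]
Near $a\in\cE$ we use the coordinate $t=\sigma_a(x-a)$, with the sign $\sigma_a=\pm1$ chosen so that $t>0$ off $\Sigma$. We put
\begin{equation}\label{Ha}
|t|^{3/2}H_a(t)=\begin{cases}\vp(x),&t>0,\\ |u(x)-u(a)|,&t<0.\end{cases}
\end{equation}
By Lemma \ref{edge} below, $H_a$ has Taylor coefficients $H_{a,j}$ at $t=0$ for $0\le j<r$. We call them the \emph{edge coefficients} of $V$. The expansion \eqref{mainexp} is a consequence of the following theorem.

\begin{thm}\label{local}
Let $s>3/2$. Let $V$ and $\tilde V$ be regular potentials with the same support $\Sigma$, of class $\Lambda^s$ near $\Sigma$, with the same masses $\Omega$ and the same edge coefficients $H_{a,j}$ for $a\in\cE$, $j<r$. Then
\[
R_N(V)-R_N(\tilde V)=O(\Delta_s(N)).
\]
Moreover, for every regular $V$ of class $\Lambda^s$ near $\Sigma$ there are continuous $\mathbb Z^q$-periodic functions $c_n$ with
\begin{equation}\label{multi}
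R_N(V)=N\log\frac{2\pi N}e+\Big(\frac12-\frac q{12}\Big)\log N+\sum_{0\le n<2r/3}\frac{c_n(N\Omega)}{N^n}+O(\Delta_s(N)).
\end{equation}
\end{thm}

We transport one equilibrium measure to the other, as in \cite{Sh2,BFG,BLS}. The derivative of $R_N$ along the transport is an area integral of $\db\xi\cdot T$. Here $\xi$ is an almost analytic extension of the velocity, and $T=\frac12\tr(M^{-1}M')^2$, where $M$ solves the Riemann--Hilbert problem of \cite{FIK}, normalized as in \cite{DKMVZ}. The main point is that $T$ is close to a function holomorphic \emph{across} $\Sigma$, and such a function contributes nothing. We prove this with the $\db$ lens opening of \cite{MM}, used only in small discs. No Airy or theta function parametrix is constructed. Its place is taken by a bound on $M(z)^{-1}M(\zeta)$ that needs no smoothness of $V$.

Section \ref{sec:eq} describes the equilibrium measure near the endpoints and constructs analytic models. Section \ref{sec:rh} proves the bound on $M$. Section \ref{sec:comp} compares two partition functions. In Section \ref{sec:main} we prove Theorem \ref{local} and the expansion \eqref{mainexp}. Section \ref{sec:opt} contains the lower bounds and the proof of Theorem \ref{dini}.

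\section{The equilibrium measure of a non-analytic potential}\label{sec:eq}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants never depend on $N$, which is always large. The letter $y$ denotes the imaginary part of the complex variable in use. We fix an even function $\theta\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$.

Adding a constant to $V$ does not change $R_N$, so we normalize $V=2U+\vp$. Then $I(V)=\iint\log|x-x'|\,d\mu\,d\mu$. Conversely, any pair $(\mu,\vp)$ with the properties in the definition of regularity, and with $\vp$ continuous and $\vp/\log|x|\to\infty$, defines a regular potential $2U+\vp$ whose equilibrium measure is $\mu$. This follows from the variational characterization of $\mu$ \cite{ST}. The function $\g(z)=\int\log(z-x)\,d\mu(x)$ is continuous up to $\R$ from either side, with
\begin{equation}\label{gpm}
\g_\pm(x)=U(x)\pm\tfrac i2\big(2\pi-u(x)\big).
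\end{equation}

\subsection{Almost analytic extensions}
Let $\cC f(z)=\frac1\pi\iint f(\zeta)(z-\zeta)^{-1}dA(\zeta)$. Then $\db\cC f=f$ and $\|\partial\cC f\|_{L^2}=\|f\|_{L^2}$. We use the following standard facts; see \cite{BL} for (a) and Dyn'kin \cite{Dy} for (b) and (c).

\begin{lem}\label{spaces}
Let $s>1$.
\begin{enumerate}
\item[(a)] On compact intervals, $\Lambda^s$ is a Banach algebra. It is stable under composition, and under inversion of maps whose derivative is bounded away from zero, with uniform bounds on bounded sets.
\item[(b)] A real, compactly supported $f\in\Lambda^s(\R)$ has an extension to $\C$ with $f(\bar z)=\overline{f(z)}$, supported in any given neighborhood of its support, with H\"older continuous gradient, and with $|\db f|\lesssim|y|^{s-1}$. All bounds are linear in $\|f\|_{\Lambda^s}$.
\item[(c)] Let $f$ be continuous in a disc centered on $\R$ and $C^1$ off $\R$, with $|f|\le1$ and $|\db f|\le|y|^{s-1}$. Then $f$ is bounded in $\Lambda^s$ on each compact real interval in the disc.
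\end{enumerate}
\end{lem}

For (b) one cuts off $\frac1{2\pi}\int\hat f(p)e^{ipz}\theta(py)\,dp$, whose $\db$ derivative involves only frequencies $|p|\asymp1/|y|$. For (c) one writes $f$ as a holomorphic function plus $\cC\db f$. The layer $|y|\asymp2^{-m}$ contributes a function whose $n$th derivative on $\R$ is $O(2^{m(n-s)})$ for $n\ge1$.

\begin{rem}\label{weights}
Suppose that $s-\frac12$ is an integer, and that $\eta>0$ satisfies $\eta(1)\asymp1$ and
\begin{equation}\label{slow}
\eta(\rho)\le\eta(\rho')\max(\rho/\rho',\rho'/\rho)^{1/4}.
\end{equation}
The same two computations give (b) and (c), uniformly in $\eta$, with $|y|^{s-1}\eta(|y|)$ in place of $|y|^{s-1}$. The space $\Lambda^s$ is then replaced by the functions whose derivative of order $s-\frac12$ has modulus of continuity $O(\rho^{1/2}\eta(\rho))$.
\end{rem}

For $x\notin\cE$ define the rescaled local norm
\[
[f]_{s,x}=\big\|f(x+d(x)\,\cdot\,)\big\|_{\Lambda^s([-1/2,1/2])}.
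\]
For fixed $\Sigma$, let $\cA(s,K)$ be the class of regular potentials with support $\Sigma$ such that
\begin{equation}\label{class}
K^{-1}d^{1/2}\le\psi\le Kd^{1/2}\ \text{ on }\Sigma,\qquad \vp\ge K^{-1}\log(1+d^{3/2})\ \text{ off }\Sigma,
\end{equation}
and $[u-u(x)]_{s,x}\le Kd(x)^{3/2}$ at every interior point $x$ of $\Sigma$.

\subsection{Behavior at the endpoints}
The function $H_a$ has $3/2$ fewer derivatives at $0$ than $V$. A similar statement for smoother potentials appears in \cite{CF}.

\begin{lem}\label{edge}
Let $s>3/2$, and let $V$ be regular and of class $\Lambda^s$ near $\Sigma$. Then $V\in\cA(s,K)$ for some $K$. For each $a\in\cE$ there is a real polynomial $P_a(t)=\sum_{j<r}H_{a,j}t^j$, with $H_{a,0}>0$, such that for $x$ near $a$
\begin{equation}\label{edge1}
[H_a-P_a]_{s,x}\lesssim d(x)^r\qquad\text{if $r$ is not an integer.}
\end{equation}
If $r$ is an integer, there are real numbers $H_{a,r}(\delta)=O(\log(1/\delta))$ such that, uniformly for small $\delta>0$,
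\begin{equation}\label{edge2}
[H_a-P_a-H_{a,r}(\delta)t^r]_{s,x}\lesssim d(x)^r\big(1+|\log(d(x)/\delta)|\big).
\end{equation}
\end{lem}

\begin{proof}
Extend $V$ to a complex neighborhood of $\Sigma$ by Lemma \ref{spaces}(b). By \eqref{gpm}, the function $\operatorname{sgn}(y)(V-2\g)$ is continuous across the interior of $\Sigma$, where it equals $i(u-2\pi)$. Lemma \ref{spaces}(c) shows that $u$ is locally of class $\Lambda^s$ there.

By translation and reflection, assume that $a=0$ is a right endpoint. For $\pm y>0$ put
\[
H(z)=z^{-3/2}\big(V(z)-2\g(z)\pm i(2\pi-u(0))\big),
\]
with the principal branch. By \eqref{gpm}, $H$ is continuous in a punctured disc about $0$ and equals $H_a$ on $\R$. Also $H(\bar z)=\overline{H(z)}$ and $H=o(|z|^{-3/2})$. Let $f$ equal $\db H$ in this disc and $0$ outside. Then
\begin{equation}\label{dbH}
|f(z)|\lesssim|y|^{s-1}|z|^{-3/2}\le|z|^{r-1}.
\end{equation}
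Hence $\cC f$ is bounded, and $H-\cC f$ is holomorphic except for at most a simple pole at $0$. Since $\psi\lesssim d^{1/2}$, the function $H$ is bounded on the negative axis, so there is no pole.

Let $J=\lceil r\rceil$ and insert into $\cC f$ the identity
\[
\frac1{z-\zeta}=-\sum_{j<J}\frac{z^j}{\zeta^{j+1}}+\frac{z^J}{\zeta^J(z-\zeta)}.
\]
All the integrals converge by \eqref{dbH}, and we find
\begin{equation}\label{taylor}
H(z)=P_a(z)+\frac{z^J}\pi\iint\frac{f(\zeta)}{\zeta^J(z-\zeta)}\,dA+O(|z|^J).
\end{equation}
Split the integral at $|\zeta|=2|z|$. If $r<J$, both parts are $O(|z|^{r-J})$. If $r=J$, set $H_{a,r}(\delta)=-\frac1\pi\iint_{|\zeta|>\delta}f\zeta^{-r-1}dA$. The middle term of \eqref{taylor} is then $z^r(H_{a,r}(2|z|)+O(1))$, and $|H_{a,r}(\delta)-H_{a,r}(\delta')|\lesssim|\log(\delta/\delta')|$.

This gives \eqref{edge1} and \eqref{edge2} for the supremum over the disc $|z-x|<\frac34|x|$. After rescaling that disc by $|x|$, the $\db$ derivative is $O(|x|^r|y|^{s-1})$, by \eqref{dbH}. Lemma \ref{spaces}(c) now gives the stated norms. Finally, $\psi\gtrsim d^{1/2}$ forces $H_{a,0}>0$. Thus $\vp\gtrsim d^{3/2}$ near $\cE$, and $V\in\cA(s,K)$.
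\end{proof}

\subsection{Analytic models}
A \emph{model} is a regular potential that is real analytic near $\Sigma$. A model has edge coefficients of all orders, and lies in $\cA(s,K_s)$ for every $s$.

\begin{lem}\label{model}
There is a model with any prescribed support, any positive masses of sum $1$, and any finitely many prescribed edge coefficients with $H_{a,0}>0$. Locally it can be chosen to depend smoothly on these coefficients.
\end{lem}

\begin{proof}
On a component $[\alpha,\beta]$ take $\psi=\frac1{2\pi}h\sqrt{(x-\alpha)(\beta-x)}$, with $h$ a polynomial positive on $[\alpha,\beta]$. The numbers $H_{a,j}$ are related to the Taylor coefficients of $h$ at $a$ by an invertible triangular map. So we must satisfy finitely many independent linear conditions on $h$. A positive smooth solution exists: give it little mass near the endpoints and adjust the mass in the middle. Approximate it by polynomials in a high $C^n$ norm and correct the small errors in the conditions. Nearby data are reached by a further correction, linear in the data.

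The function $H_a$, defined by \eqref{Ha} for $t<0$, is analytic at $0$. Put $\vp=t^{3/2}H_a(t)$ for small $t>0$, and extend $\vp$ to a continuous function, positive off $\Sigma$ and equal to $x^2$ for large $|x|$. Near a right endpoint, $2\g\mp i(2\pi-u(a))+(z-a)^{3/2}H_a(z-a)$ is continuous across $\R$, so it is a holomorphic extension of $2U+\vp$. Left endpoints are similar. At interior points use $2\g\mp i(2\pi-u(z))$.
\end{proof}

We need the following results of Borot and Guionnet for a model $V^*$.
\begin{itemize}
\item[(A1)] If $q=1$, then \eqref{genus} holds for $V^*$ to all orders \cite[Proposition 1.2 and the commentary after it]{BG1}.
\item[(A2)] For any $q$ and any integer $n_0$, formula \eqref{multi} holds for $V^*$ with the sum taken over $n<n_0$ and with error $O(N^{-n_0})$. This is the logarithm of the theta function expansion in \cite[Theorems 1.4 and 1.5]{BG2}.
\item[(A3)] The expansion in (A1) is uniform when the parameters of $V^*$ range over a compact set on which the hypotheses hold \cite[discussion after Theorem 1.4]{BG2}. We use this only for the families in Lemma \ref{model}.
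\end{itemize}

\section{Bounds for the Riemann--Hilbert problem via orthogonal polynomials}\label{sec:rh}

In this section $V$ is any regular potential. The constants depend only on $\Sigma$, on the bounds for $\psi$ in \eqref{class}, and on the bounded sets mentioned.

\subsection{Exact formulae}
Let $w=e^{-NV}$, and let $\|\cdot\|$ be the norm of $L^2(w\,dx)$. Let $p_n$ be the orthonormal polynomials and $\Pi$ the orthogonal projection onto polynomials of degree less than $N$. Its kernel is
\[
K_N(z,\zeta)=\sum_{n<N}p_n(z)p_n(\zeta)=b\,\frac{p_N(z)p_{N-1}(\zeta)-p_{N-1}(z)p_N(\zeta)}{z-\zeta},
\]
where $b>0$ is a recurrence coefficient. For $z\notin\R$ put $c_z(x)=(z-x)^{-1}$, $c_z^\perp=c_z-\Pi c_z$ and $\hat p_n(z)=\int p_nc_zw\,dx$. With $\sigma_3=\operatorname{diag}(1,-1)$, define
\[
Y=\begin{pmatrix}p_N&\hat p_N\\ bp_{N-1}&b\hat p_{N-1}\end{pmatrix},\qquad M=Ye^{-N\g\sigma_3}.
\]
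On the interior of $\Sigma$ the weight $w=e^{-2NU}$ is H\"older continuous. So $M$ has continuous boundary values there, and by \eqref{gpm}
\begin{equation}\label{jump}
M_+=M_-\begin{pmatrix}e^{iNu}&-2\pi i\\0&e^{-iNu}\end{pmatrix}.
\end{equation}
Let $\E=\E_V$ denote expectation for the probability density proportional to the integrand of \eqref{ZN}. Set
\[
\nu=\sum_{i=1}^N\delta_{\lambda_i}-N\mu,\qquad m(z)=\int c_z\,d\nu,\qquad T(z)=\E\big[m(z)^2\big].
\]

\begin{lem}\label{exact}
Let $\pi_z(\zeta)=1-(z-\zeta)(\Pi c_z)(\zeta)$. Then $\det Y=1$,
\begin{equation}\label{YY}
Y(z)^{-1}Y(\zeta)=\begin{pmatrix}\pi_z(\zeta)&(z-\zeta)\int c_z^\perp c_\zeta^\perp w\,dx\\ (z-\zeta)K_N(z,\zeta)&\pi_\zeta(z)\end{pmatrix},
\end{equation}
and
\begin{equation}\label{Tform}
\E\,m=(M^{-1}M')_{11},\qquad T=\tfrac12\tr(M^{-1}M')^2,\qquad \E|m(z)-\E\,m(z)|^2=K_N(z,\bar z)\|c_z^\perp\|^2.
\end{equation}
\end{lem}

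\begin{proof}
Multiply $Y(\zeta)$ on the left by the adjugate of $Y(z)$. The $(1,1)$ entry is $\int(\zeta-x)K_N(\zeta,x)c_z(x)w\,dx=\pi_z(\zeta)$. Taking $\zeta=z$ gives $\det Y=1$. The $(2,2)$ entry follows by symmetry, and the $(2,1)$ entry is the Christoffel--Darboux formula. The $(1,2)$ entry is $\int\pi_zc_\zeta w\,dx$. It has the stated form because $\pi_z(x)=(z-x)c_z^\perp(x)$ and $(z-x)c_\zeta=1+(z-\zeta)c_\zeta$.

The eigenvalues form a determinantal process with kernel $\Pi$. Hence $\sum f(\lambda_i)$ has mean $\sum_{n<N}\int fp_n^2w\,dx$, and the bilinear covariance of two such sums is $\sum_{n<N}\int(1-\Pi)(f_1p_n)\cdot(1-\Pi)(f_2p_n)\,w\,dx$. Now $c_zp_n-p_n(z)c_z$ is a polynomial of degree less than $n$. So $\sum c_z(\lambda_i)$ has mean $(\Pi c_z)(z)$ and bilinear variance $K_N(z,z)\int(c_z^\perp)^2w\,dx$, and the last formula in \eqref{Tform} holds. Differentiate \eqref{YY} in $\zeta$ at $\zeta=z$. For the traceless matrix $A=M^{-1}M'$ this gives $\E\,m=A_{11}$ and $T=A_{11}^2+A_{12}A_{21}=\frac12\tr A^2$.
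\end{proof}

\subsection{Two estimates for weighted polynomials}

\begin{lem}\label{chris}
For $z\in\C\setminus\Sigma$,
\[
K_N(z,\bar z)=\sup_{\deg p<N}\frac{|p(z)|^2}{\|p\|^2}\lesssim\frac{(1+|z|)^{2q}\,e^{2NU(z)}}{\dist(z,\Sigma)}.
\]
\end{lem}

\begin{proof}
Let $\phi_i$ map the exterior of the $i$th component of $\Sigma$ conformally onto the exterior of the unit disc, fixing $\infty$. Then $F=pe^{-N\g}\prod_i\phi_i^{N\Omega_i-\lceil N\Omega_i\rceil}$ is single valued and bounded in $\C\setminus\Sigma$, and vanishes at $\infty$. We have $|F_\pm|^2\le|p|^2w$ on $\Sigma$ and $|F|\gtrsim(1+|z|)^{-q}|p|e^{-NU}$. Apply the Cauchy--Schwarz inequality to $F(z)=\frac1{2\pi i}\int_\Sigma(F_+-F_-)(x-z)^{-1}dx$.
\end{proof}

Put $\Theta(z)=d(z)/|\im z|\ge1$. The next lemma uses Totik's discretization of a potential by centers of mass \cite{To}.

\begin{lem}\label{disc}
There is a polynomial $P$ of degree at most $N$ such that $|P|\lesssim e^{NU}$ on $\C$, and $|P|\gtrsim\Theta^{-C}e^{NU}$ on bounded subsets of $\C\setminus\R$.
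\end{lem}

\begin{proof}
Normalize the restriction of $\mu$ to the $i$th component to a measure $\mu_i$ of mass $n=\lfloor N\Omega_i\rfloor$. Cut the component into consecutive intervals $I_1,\dots,I_n$ of unit mass, with centers of mass $x_j$. Since $\psi\asymp d^{1/2}$,
\begin{equation}\label{lengths}
|I_j|\asymp n^{-2/3}\min(j,n+1-j)^{-1/3},
\end{equation}
and the density of $\mu_i$ on $I_j$ is $O(1/|I_j|)$. In particular $d(x_j)\gtrsim|I_j|$.

Let $\ell_j(z)=\log|z-x_j|-\int_{I_j}\log|z-x|\,d\mu_i$ and $\rho_j=\dist(z,I_j)/|I_j|$. If $\rho_j\ge1$, then $\ell_j=O(\rho_j^{-2})$ by Taylor's formula, since the linear term vanishes. If $\rho_j<1$, then $\ell_j=\log(|z-x_j|/|I_j|)+O(1)$.

Let $I_l$ contain the point of the component nearest to $z$. By \eqref{lengths}, $|I_k|\gtrsim|I_j|(1+|k-j|)^{-1/3}$. Summing over $k$ between $j$ and $l$ gives $1+\rho_j\gtrsim(1+|j-l|)^{2/3}$. Hence $\sum_j(1+\rho_j)^{-2}\lesssim1$, and only boundedly many $j$ have $\rho_j<1$. Moreover $|z-x_j|/|I_j|\gtrsim1/\Theta(z)$. Indeed, either $|z-x_j|\ge d(x_j)/2\gtrsim|I_j|$, or else $d(z)\gtrsim|I_j|$ and we use $|z-x_j|\ge|y|$. Therefore
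\[
-C-C\log\Theta\le\sum_j\ell_j\le C .
\]
Let $P$ be the monic polynomial whose zeros are the $x_j$ of all components. The leftover positive measure $N\mu-\sum\mu_i$ has bounded density, so the integral of $\log|z-x|$ against it is bounded below on $\C$ and bounded on bounded sets. The lemma follows.
\end{proof}

\subsection{The a priori bounds}

\begin{prop}\label{apriori}
For non-real $z,\zeta$ in a bounded set,
\begin{align}
|M(z)^{-1}M(\zeta)|&\lesssim\big(\Theta(z)\Theta(\zeta)\big)^C\Big(1+\frac{|z-\zeta|}{|\im z\,\im\zeta|^{1/2}}\Big),\label{Mbound}\\
\big(\E|m(z)|^4\big)^{1/4}&\lesssim\Theta(z)^C/|\im z|.\label{mbound}
\end{align}
\end{prop}

\begin{proof}
The function $f_z=c_zP/P(z)$ differs from $c_z$ by a polynomial of degree less than $N$. Therefore
\[
\|c_z^\perp\|\le\|f_z\|,\qquad\pi_z(\zeta)=P(\zeta)/P(z)-(z-\zeta)(\Pi f_z)(\zeta).
\]
Since $|P|^2w\lesssim1$ on $\R$, Lemma \ref{disc} gives $\|f_z\|\lesssim\Theta(z)^C|\im z|^{-1/2}e^{-NU(z)}$. Lemma \ref{chris} bounds $(\Pi f_z)(\zeta)$ and $K_N(z,\zeta)$. Insert these bounds in \eqref{YY}. The exponential factors cancel in $M(z)^{-1}M(\zeta)=e^{N\g(z)\sigma_3}Y(z)^{-1}Y(\zeta)e^{-N\g(\zeta)\sigma_3}$, and we obtain \eqref{Mbound}.

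By \eqref{Tform}, the standard deviation of $m(z)$ is $O(\Theta^C/|y|)$. So is its mean, by Cauchy's estimate for \eqref{Mbound} on $|\zeta-z|=|y|/2$. To reach the fourth moment we use a concentration bound of the type proved in \cite{BD}. For bounded real $f$, let $F(\vt)=\log\E\exp(\vt\sum f(\lambda_i))$. Then $F''(\vt)$ is the variance of $\sum f(\lambda_i)$ for the weight $we^{\vt f}$. It equals the squared Hilbert--Schmidt norm of multiplication by $f$, from the polynomials of degree less than $N$ to the quotient of $L^2(we^{\vt f}dx)$ by them. The norms of both spaces lie within a factor $e^{|\vt|\|f\|_\infty/2}$ of those at $\vt=0$. Hence $F''(\vt)\le e^{2|\vt|\|f\|_\infty}F''(0)$. Taking $\vt=\pm(\|f\|_\infty+F''(0)^{1/2})^{-1}$ shows that the centered sum has $L^4$ norm $O(\|f\|_\infty+F''(0)^{1/2})$. Apply this to the real and imaginary parts of $c_z$.
\end{proof}

\section{Comparison of partition functions: exact formula and estimates}\label{sec:comp}

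In this section $s\ge3/2$, so that $r=0$ is allowed. The constants depend only on $\Sigma$, $s$ and $K$.

\subsection{The variation of $R_N$ under transport}
Write $f[x,x']=(f(x)-f(x'))/(x-x')$, with $f[x,x]=f'(x)$. Let $\chi$ be an increasing $C^1$ diffeomorphism of $\R$ that fixes $\cE$ and is the identity outside a compact set. Let $\chi_*V$ be the potential defined by the pair $(\chi_*\mu,\vp\circ\chi^{-1})$. Substituting $\lambda_i\mapsto\chi(\lambda_i)$ in $Z_N(\chi_*V)$ gives
\begin{equation}\label{change}
R_N(\chi_*V)-R_N(V)=\log\E_V\exp\iint\log\chi[x,x']\,d\nu(x)\,d\nu(x').
\end{equation}
Indeed, the off-diagonal terms $\delta_{\lambda_i}\otimes\delta_{\lambda_j}$ come from the Vandermonde factor and the diagonal terms from the Jacobian. The mixed terms come from $2U$, and the term $N^2\mu\otimes\mu$ from $N^2I$.

Let $\chi_\vt=\mathrm{id}+\vt\xi$, $V^\vt=(\chi_\vt)_*V$ and $\xi_\vt=\xi\circ\chi_\vt^{-1}$. Define
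\[
\tau(V;\xi)=\E_V\iint\xi[x,x']\,d\nu\,d\nu .
\]
Differentiating \eqref{change} and changing variables back, we find
\begin{align}
\partial_\vt R_N(V^\vt)&=\tau(V^\vt;\xi_\vt),\label{first}\\
\partial_\vt^2R_N(V^\vt)&=\Var_{V^\vt}\Big(\iint\xi_\vt[x,x']\,d\nu\,d\nu\Big)-\E_{V^\vt}\iint\xi_\vt[x,x']^2\,d\nu\,d\nu.\label{second}
\end{align}
If $\xi$ is extended as in Lemma \ref{spaces}(b), then $\xi=\cC\db\xi$. Consequently
\begin{equation}\label{HS}
\xi[x,x']=-\frac1\pi\iint\db\xi(z)\,c_z(x)c_z(x')\,dA,\qquad\tau(V;\xi)=-\frac1\pi\iint\db\xi\cdot T\,dA.
\end{equation}

\subsection{Cancellation inside the support}

\begin{lem}\label{cancel}
There is $\kappa>0$ with the following property. Let $V\in\cA(s,K)$, let $x_0$ be an interior point of $\Sigma$, and put $d_0=d(x_0)$ and $k=Nd_0^{3/2}$. If $\xi\in\Lambda^s$ is supported in $|x-x_0|\le\kappa d_0$, then
\[
|\tau(V;\xi)|\lesssim d_0^{-1}[\xi]_{s,x_0}\,(1+k)^{-r}.
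\]
\end{lem}

\begin{proof}
Use the variable $\zeta=(z-x_0)/d_0$, and replace $\xi$ by $\xi/d_0$ and $T$ by $d_0^2T$. The formula for $\tau$ in \eqref{HS} and the formula for $T$ in \eqref{Tform} keep their form. We may assume that the rescaled $\xi$ has norm $1$. Its extension is then supported in $|\zeta|<2\kappa$, with $|\db\xi|\lesssim|y|^{s-1}$.

\emph{Step 1: opening the lens.} We have $Nu=Nu(x_0)+kv(\zeta)$, where $v$ is bounded in $\Lambda^s([-\frac12,\frac12])$ and $v'\gtrsim1$. Extend $v$, and with it $u$, by Lemma \ref{spaces}(b). For small $\kappa$ we have $\im v/y\ge c>0$ in the disc $\mathbb D=\{|\zeta|<4\kappa\}$. With $\gamma=-2\pi i$, define
\[
\Gamma=\begin{pmatrix}1&0\\ \gamma^{-1}e^{iNu}&1\end{pmatrix}\quad(y>0),\qquad
\Gamma=\begin{pmatrix}0&\gamma\\-\gamma^{-1}&0\end{pmatrix}^{-1}\begin{pmatrix}1&0\\-\gamma^{-1}e^{-iNu}&1\end{pmatrix}\quad(y<0).
\]
Then $\Gamma$ has the jump \eqref{jump}, and $\Gamma$ and $\Gamma^{-1}$ are bounded in $\mathbb D$. Put $n(\zeta)=ke^{-ck|y|}$. The matrix $\partial\Gamma\,\Gamma^{-1}$ is nilpotent and $O(n)$. The matrix $W=\mathbf 1_{\mathbb D}\,\db\Gamma\,\Gamma^{-1}$ satisfies
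\begin{equation}\label{Wbound}
|W|\lesssim n|\db v|\lesssim n|y|^{s-1}\lesssim|y|^{-1/2},
\end{equation}
with constants independent of $k$ and $\kappa$.

\emph{Step 2: restoring analyticity.} By \eqref{Wbound}, the map $S\mapsto\cC(SW)$ has norm $O(\kappa^{1/2})$ on $L^\infty$. Fix $\kappa$ so that this norm is at most $1/4$. Then $S=I-\cC(SW)$ has a solution with $|S-I|\le1/3$. It is continuous, because $W$ is bounded for each $k$. It satisfies $\db S=-SW$ and $\|\partial S\|_{L^2}\lesssim\|W\|_{L^2}$. Thus $Q=S\Gamma$ is holomorphic in $\mathbb D\setminus\R$ and has the jump \eqref{jump}, and $Q^{\pm1}$ is bounded.

\emph{Step 3: the holomorphic factor.} The matrix $B=MQ^{-1}$ has no jump, so it is holomorphic and invertible in $\mathbb D$. By \eqref{Mbound}, the matrix
\[
B(i\kappa)^{-1}B(\zeta)=Q(i\kappa)\,M(i\kappa)^{-1}M(\zeta)\,Q(\zeta)^{-1}
\]
and its inverse are $O(|y|^{-C})$ in $\mathbb D$. The logarithm of the modulus of each entry is subharmonic, and $\log|y|$ is integrable. By the mean value inequality both matrices are bounded for $|\zeta|\le3\kappa$. Hence $B^{-1}B'$ is bounded for $|\zeta|\le2\kappa$.

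\emph{Step 4: cancellation.} Since $M=BQ$,
\[
T=\tfrac12\tr\big(B^{-1}B'+\partial S\,S^{-1}+S(\partial\Gamma\,\Gamma^{-1})S^{-1}\big)^2 .
\]
The function $T_0=\frac12\tr(B^{-1}B')^2$ is holomorphic in $\mathbb D$, so $\iint\db\xi\cdot T_0\,dA=0$. The third summand has square zero. Therefore, for $|\zeta|\le2\kappa$,
\[
|T-T_0|\lesssim|\partial S|+|\partial S|^2+n|\partial S|+n .
\]
A direct computation gives
\begin{equation}\label{L2}
\|W\|_{L^2}\lesssim\big\|n|y|^{s-1}\big\|_{L^2(\mathbb D)}\lesssim(1+k)^{3/2-s}\le1 .
\end{equation}
Multiply the bound for $T-T_0$ by $|y|^{s-1}$, integrate, and use the Cauchy--Schwarz inequality. This yields
\begin{equation}\label{sharp}
|\tau(V;\xi)|\lesssim\|W\|_{L^2}+\big\|n|y|^{s-1}\big\|_{L^1(\mathbb D)},
\end{equation}
and \eqref{L2} completes the proof.
\end{proof}

A \emph{gauge} is a positive function $\eps$ on $(0,\infty)$ with $\eps(0+)=0$ and $\eps(t)\le K\eps(t')$ whenever $\frac12\le t/t'\le2$. Put
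\[
\mathcal J_N(\eps)=\int_0^1\frac{\eps(t)}{(1+Nt^{3/2})^r}\,\frac{dt}t .
\]
Suppose that $\xi$ vanishes off $\Sigma$ and that $[\xi]_{s,x}\lesssim d(x)\eps(d(x))$ in the interior of $\Sigma$. Take a partition of unity on the interior of $\Sigma$ subordinate to intervals $|x-x_l|\le\kappa d(x_l)$, with bounded rescaled derivatives, and with boundedly many $d(x_l)$ in each dyadic range. The resulting decomposition of $\xi$ converges in the Lipschitz norm, since $\eps(0+)=0$. For fixed $N$, the functional $\tau$ is continuous in that norm. Summing Lemma \ref{cancel} over the pieces gives
\begin{equation}\label{tauJ}
|\tau(V;\xi)|\lesssim\mathcal J_N(\eps)\qquad\text{for }V\in\cA(s,K).
\end{equation}

\subsection{The comparison estimate}
We say that $V$ and $\tilde V$ are \emph{$\eps$-close} if $[u-\tilde u]_{s,x}\le d^{3/2}\eps(d)$ in the interior of $\Sigma$, and $|\vp-\tilde\vp|\le d^{3/2}\eps(d)$ at the points off $\Sigma$ where $d\le1/K$.

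\begin{prop}\label{compare}
If $V\in\cA(s,K)$ and $\tilde V\in\cA(s+1,K)$ are $\eps$-close, then
\[
|R_N(V)-R_N(\tilde V)|\lesssim\mathcal J_N(\eps)+e^{-cN}.
\]
\end{prop}

\begin{proof}
We first change $\mu$ into $\tilde\mu$. The functions $u$ and $\tilde u$ agree on $\cE$. Let $\chi=\tilde u^{-1}\circ u$ on each component of $\Sigma$, and $\chi=\mathrm{id}$ elsewhere. Then $\chi_*\mu=\tilde\mu$. On a component with endpoint $a$, both $|u(x)-u(a)|$ and $|\tilde u(x)-u(a)|$ are comparable to $|x-a|^{3/2}$. Hence $d\circ\chi\asymp d$ and $\chi'=\psi/(\tilde\psi\circ\chi)\asymp1$.

On an interval $|x-x_0|\le d(x_0)/2$, measure lengths in units of $d(x_0)$ and increments of $u$ in units of $d(x_0)^{3/2}$. The image of this interval under each of the maps below is covered by boundedly many intervals of the same kind and of comparable size. So Lemma \ref{spaces}(a) applies with uniform constants. In these units $(\tilde u^{-1})'$ is bounded in $\Lambda^s$, and
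\[
\xi:=\chi-\mathrm{id}=(u-\tilde u)\int_0^1(\tilde u^{-1})'\big(\tilde u+\rho(u-\tilde u)\big)\,d\rho .
\]
Therefore $[\xi]_{s,x}\lesssim d\,\eps(d)$, and in particular $\chi$ is $C^1$ on $\R$. For $0\le\vt\le1$ we have $\chi_\vt'\asymp1$, and the rescaled maps $\chi_\vt^{\pm1}$ are bounded in $\Lambda^s$. The potential $V^\vt$ has data $u\circ\chi_\vt^{-1}$ and $\vp$. It follows that $V^\vt\in\cA(s,K')$ and $[\xi_\vt]_{s,x}\lesssim d\,\eps(d)$, uniformly in $\vt$. By \eqref{first} and \eqref{tauJ}, $|R_N(\chi_*V)-R_N(V)|\lesssim\mathcal J_N(\eps)$.

Next we keep $\tilde\mu$ fixed and put $\vp_\vt=(1-\vt)\vp+\vt\tilde\vp$. The energy $I$ is constant along this path, so the derivative of $R_N$ is $-N\int(\tilde\vp-\vp)K_N(x,x)w\,dx$. By Lemma \ref{chris},
\begin{equation}\label{outside}
K_N(x,x)w(x)\lesssim(1+|x|)^{2q}e^{-N\vp_\vt(x)}/d(x),\qquad x\in\R\setminus\Sigma.
\end{equation}
Integrating in $\vt$ and using \eqref{class}, we obtain
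\begin{equation}\label{outer}
\begin{split}
|R_N(\tilde V)-R_N(\chi_*V)|&\lesssim\int_{\R\setminus\Sigma}\big|e^{-N\vp}-e^{-N\tilde\vp}\big|\frac{(1+|x|)^{2q}}{d(x)}\,dx\\
&\lesssim\int_0^1\eps(t)\,Nt^{3/2}e^{-cNt^{3/2}}\frac{dt}t+e^{-cN}.
\end{split}
\end{equation}
The last integral is $O(\mathcal J_N(\eps))$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $s>3/2$, and let $V$ be regular and of class $\Lambda^s$ near $\Sigma$. Choose a model $V^*$ with the same support, the same masses, and the same edge coefficients of order less than $r$. We shall prove that
\begin{equation}\label{goal}
R_N(V)=R_N(V^*)+O(\Delta_s(N)).
\end{equation}
This gives the first assertion of Theorem \ref{local}, since $V$ and $\tilde V$ have a common model. It gives \eqref{multi} by (A2). When $q=1$ it gives \eqref{mainexp} by (A1), with $e_0(V)=I(V_0)-I(V)$ and $e_g(V)=e_g(V^*)$ for $g\ge1$, $3g-3<r$. Note that $1-2s/3=-2r/3$, and that the exceptional values of $s$ are those with $r\in\{3,6,9,\dots\}$.

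\subsection{The case of non-integer $r$}
By \eqref{edge1}, $V$ and $V^*$ are $\eps$-close with $\eps(t)=Ct^r$. Since $\int_0^\infty t^{r-1}(1+t^{3/2})^{-r}dt<\infty$, we have $\mathcal J_N(\eps)\lesssim N^{-2r/3}$. Proposition \ref{compare} gives \eqref{goal}.

\subsection{The case of integer $r$}\label{integer}
Now the coefficient of order $r$ may diverge logarithmically, and we must follow its effect. Let $\delta=N^{-2/3}$ and $D=N^{-1/2}$. Define
\[
\xi_a(x)=-\sigma_at^{r+1}\theta(t/D),\qquad\tau_a=\tau(V^*;\xi_a),\qquad V_L=\Big(\mathrm{id}+\sum_{a\in\cE}L_a\xi_a\Big)_*V^*,
\]
where $L\in\R^{\cE}$ and $|L|\lesssim\log N$. Since $|L|D^r\to0$, we have $V_L\in\cA(s+1,K)$ with $K$ independent of $N$. Near $a$ the diffeomorphism is $t\mapsto t-L_at^{r+1}\theta(t/D)$, and $|t|^{3/2}H_a^*(t)$ is composed with its inverse. Hence the function \eqref{Ha} for $V_L$ is
\begin{equation}\label{HL}
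H_a^L(t)=H_a^*(t)+\tfrac32H_{a,0}L_at^r\theta(t/D)+O\big(|L||t|^{r+1}+|L|^2|t|^{2r}\big).
\end{equation}
The error term vanishes for $|t|\ge D$, and it obeys the same bound in the norms $[\,\cdot\,]_{s,x}$. In particular it is $O(|t|^r)$.

\emph{Step 1: choice of $L$.} Take $L_a=2H_{a,r}(\delta)/(3H_{a,0})$. Then $V$ and $V_L$ are $\eps$-close with $\eps(t)=Ct^r(1+|\log(t/\delta)|)$. For $d\le D/4$ this follows from \eqref{edge2} and \eqref{HL}. For $d\ge D/4$ the cutoff produces an additional $O(d^r\log N)$, and there $\log(d/\delta)\gtrsim\log N$. By scaling, $\mathcal J_N(\eps)\lesssim\delta^r$. Thus
\begin{equation}\label{step1}
R_N(V)=R_N(V_L)+O(N^{-2r/3}).
\end{equation}

\emph{Step 2: linearization in $L$.} We claim that, whenever $|L|\lesssim\log N$,
\begin{equation}\label{step2}
R_N(V_L)=R_N(V^*)+\sum_aL_a\tau_a+O(|L|^2N^{-r}).
\end{equation}
By \eqref{first} it suffices to bound \eqref{second} for $\xi=\sum L_a\xi_a$. The functions $D^{-1}\xi_\vt(a+D\,\cdot\,)$ are $O(|L|D^r)$ in $C^n([-1,1])$ for every $n$. So, for any fixed $n$, $\xi_\vt$ has an extension supported in $\{d\le2D\}$ with $|\db\xi_\vt|\lesssim|L|D^r(|y|/D)^n$. On that set, \eqref{mbound} bounds the $L^4$ norm of $m(z)$ by $CD^{-1}(D/|y|)^C$, uniformly in $\vt$. Take $n$ large. By \eqref{HS}, the variance in \eqref{second} is $O(|L|^2D^{2r})$.

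For the other term in \eqref{second}, use \eqref{HS} twice. This leads to the integral of $\db\xi_\vt(z)\db\xi_\vt(\zeta)$ against the expected square of
\[
\int c_zc_\zeta\,d\nu=\frac{m(\zeta)-m(z)}{z-\zeta}.
\]
This random variable has $L^2$ norm $O\big(D^{-2}(D^2/|\im z\,\im\zeta|)^C\big)$. That follows directly from \eqref{mbound} if $|z-\zeta|\ge|\im z|/4$, and from Cauchy's formula otherwise. So this term is also $O(|L|^2D^{2r})$, which proves \eqref{step2}.

\emph{Step 3: the size of $\tau_a$.} Let $L$ now be independent of $N$. Then the edge coefficients of $V_L$ are independent of $N$. Choose a fixed model $V_L^*$ with the same masses that matches them to order $2r$. The potentials $V_L$ and $V_L^*$ are $\eps_D$-close, where
\begin{equation}\label{epsD}
\eps_D(t)=Ct^r\min(1,t/D)^r,\qquad\mathcal J_N(\eps_D)\le N^{-r}\int_0^1\eps_D(t)\,t^{-3r/2}\frac{dt}t\lesssim N^{-3r/4}.
\end{equation}
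Together with \eqref{step2}, this gives
\begin{equation}\label{step3}
\sum_aL_a\tau_a=R_N(V_L^*)-R_N(V^*)+O(N^{-3r/4}).
\end{equation}
The difference $R_N(V_L^*)-R_N(V^*)$ is $O(N^{-2r/3})$, by Proposition \ref{compare} with the gauge $Ct^r$. By (A2) it also equals $\sum_{n<2r/3}N^{-n}c_n(N\Omega)+O(N^{-\lceil2r/3\rceil})$, with continuous periodic $c_n$.

Choose integers $N_k\to\infty$ with $N_k\Omega\to0$ modulo $\mathbb Z^q$. If $c_n(N\Omega)\to0$, then $c_n(N\Omega)=\lim_kc_n((N+N_k)\Omega)=0$ for every $N$. By induction on $n$, all terms with $n<2r/3$ therefore vanish. Taking unit vectors for $L$, we conclude that
\begin{equation}\label{tausize}
\tau_a=O\big(N^{-\lceil2r/3\rceil}+N^{-3r/4}\big).
\end{equation}

Steps 1 and 2 give
\begin{equation}\label{logformula}
R_N(V)=R_N(V^*)+\sum_a\frac{2H_{a,r}(N^{-2/3})}{3H_{a,0}}\,\tau_a+O(N^{-2r/3}).
\end{equation}
By \eqref{tausize} the sum is $O(N^{-2r/3}\log N)$, and it is $o(N^{-2r/3})$ unless $3$ divides $r$. This proves \eqref{goal}, and with it Theorem \ref{local} and the expansion \eqref{mainexp}. \qed

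\subsection{Dependence on parameters}\label{param}
Let $q=1$. Fix $\Sigma$, the constant $K$ in \eqref{class}, and a bound for the $\Lambda^s$ norm of $V$ on a fixed neighborhood of $\Sigma$. The constants in Lemma \ref{edge} are then uniform, so the models may be taken from finitely many compact families as in Lemma \ref{model}. By (A3), the error term in \eqref{mainexp} is uniform over all such $V$. For smooth potentials we also recover the differentiation statement of \cite[Theorem 1.1]{EM}.

\begin{cor}
Let $V$ be one-cut regular and $C^\infty$ near $\Sigma$, and let $V_{\mathbf t}=V+\sum_{k=1}^lt_kf_k$ with $f_k\in C_c^\infty(\R)$. For $\mathbf t$ in a ball about $0$, the functions $e_g(V_{\mathbf t})$ are smooth, and \eqref{genus} holds uniformly and may be differentiated term by term.
\end{cor}

\begin{proof}
The equations for the endpoints \cite[Theorem 3.1]{EM} have as Jacobian a nonzero multiple of $h(\alpha)h(\beta)$. So $\alpha$, $\beta$ and $h$ depend smoothly on small $\mathbf t$, and $V_{\mathbf t}$ is regular with uniform constants. Affine changes of variable preserve $R_N$, so we may fix $\Sigma$. Hence $F_N(\mathbf t)=\log\hat Z_N(V_{\mathbf t})$ has a uniform expansion to all orders.

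The derivatives of $F_N$ are cumulants of variables of size $O(N^2)$, so $\|F_N\|_{C^{2n}}\lesssim N^{4n}$ for $n\ge1$. Given $g$ and $p$, a suitable finite combination $E_N=N^{2g-2}\sum_iw_iF_{iN}$ equals $e_g+O(N^{-p})$ uniformly. Take $p$ large and apply $\|f\|_{C^n}^2\lesssim\|f\|_{C^0}\|f\|_{C^{2n}}$ to $E_{2N}-E_N$. This shows that $E_{2^k}$ converges in $C^n$, so $e_g$ is smooth. The same inequality, applied to a remainder of sufficiently high order, gives the expansion in $C^n$.
\end{proof}

\section{Optimality, and the borderline smoothness}\label{sec:opt}

\subsection{The coefficient $e_G$ as a function of the edge coefficients}
The following properties are contained in the formal solution of the loop equations in \cite{ACKM}. We derive them from the results above.

\begin{lem}\label{slope}
Let $G\ge1$ and $r=3G-3$. For regular potentials with support $[-2,2]$ that are smooth near it, $e_G$ is a continuous function of the numbers $H_{\pm2,j}$, $j\le r$. For $G\ge2$ it is affine in $H_{2,r}$, with nonzero slope when the other coefficients are near those of $V_0$. In the notation of Subsection \ref{integer}, $N^{2G-2}\tau_2$ converges to $\frac32H_{2,0}$ times this slope.
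\end{lem}

\begin{proof}
Theorem \ref{local} with $s=3G-1$ shows that $e_G$ depends only on these numbers. Continuity follows from (A3), since $R_N$ is continuous on each family of models. Let $G\ge2$. By \eqref{HL}, passing from $V^*$ to $V_L^*$ adds $\frac32H_{a,0}L_a$ to $H_{a,r}$ and leaves the lower coefficients unchanged. So \eqref{step3} gives $N^{2G-2}\sum L_a\tau_a\to e_G(V_L^*)-e_G(V^*)$. This proves that $e_G$ is affine and identifies the slope. By continuity, it remains to compute $\tau_2$ for $V^*=V_0$.

Choose a polynomial $\xi$ that equals $-(x-2)^{r+1}+O((x-2)^{2r+1})$ at $2$ and $O((x+2)^{2r+1})$ at $-2$. Split $\xi-\xi_2$ into its parts on and off $\Sigma$. The first part contributes $O(N^{-3r/4})$ to $\tau$, by \eqref{tauJ} and \eqref{epsD}. For a field $f$ vanishing on $\Sigma$, integration by parts in \eqref{ZN} gives $\tau(V_0;f)=N\,\E\sum_if(\lambda_i)\vp'(\lambda_i)$. So the second part obeys the same bound, by \eqref{outside}. Thus $\tau_2=\tau(V_0;\xi)+O(N^{-3r/4})$.

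Regard $m$ and $T$ as formal series in $1/z$. Then $\tau(V_0;\xi)$ is the coefficient of $1/z$ in $\xi T$. The Gaussian loop equation reads $T=N\sqrt{z^2-4}\;\E\,m$. The genus expansion of the Gaussian resolvent, in the form given by Haagerup and Thorbj\o rnsen \cite{HT}, is
\[
\E\,m(z)=\sum_{g\ge1}N^{1-2g}\sum_{n=2g}^{3g-1}C_{g,n}(z^2-4)^{-n-1/2},\qquad C_{g,3g-1}>0 .
\]
Hence $\tau(V_0;\xi)$ is a finite sum of the residues at $\pm2$ of $N^{2-2g}C_{g,n}\,\xi(z)(z^2-4)^{-n}$. These vanish for $n\le r+1=3G-2$. Therefore $\tau(V_0;\xi)=-4^{1-3G}C_{G,3G-1}N^{2-2G}+O(N^{-2G})$. Since $3r/4>2G-2$, the slope is nonzero.
\end{proof}

\subsection{A family of examples}\label{family}
Let $G\ge1$, $r=3G-3$ and $s=r+\frac32$. Fix a nonzero function $f\ge0$ in $C_c^\infty((1,2))$, a small $\kappa>0$, and a large $m_0$. For coefficients $|b_m|\le\kappa$ put
\begin{equation}\label{example}
F(2-v)=\sum_{m\ge m_0}b_m2^{-ms}f(2^mv),\qquad V(x)=\tfrac12x^2+F(x)+(Ax^2+Bx)\theta(x/6).
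\end{equation}
If $r=0$, we also require the partial sums of $\sum b_m$ to lie in $[0,\kappa]$. The bumps have disjoint supports, so $V$ is locally of class $\Lambda^s$. The constants $A,B=O(\kappa2^{-m_0})$ are fixed by the endpoint equations
\[
\int_{-2}^2\frac{V'(x)\,dx}{\sqrt{4-x^2}}=0,\qquad\int_{-2}^2\frac{xV'(x)\,dx}{\sqrt{4-x^2}}=2\pi .
\]
The usual solution of the equilibrium equation on $[-2,2]$ is then $\psi=\frac1{2\pi}h\sqrt{4-x^2}$, with $\vp'=\operatorname{sgn}(x)\,h\sqrt{x^2-4}$ outside, where
\[
h(x)=\frac1\pi\int_{-2}^2\frac{V'(x)-V'(x')}{x-x'}\,\frac{dx'}{\sqrt{4-x'^2}}.
\]
By scaling, the $m$th bump contributes $b_m2^{-mr}h_m(t)$ to $h(2+t)$. Here $h_m(t)=\mathrm{const}+O(2^m|t|+2^{-m})$ for $2^m|t|\le1$, with a constant independent of $m$, and $h_m(t)=O(2^{-m}/|t|)$ otherwise. Summing gives $h=1+O(\kappa)$ on $\R$. So $V$ is one-cut regular with support $[-2,2]$, if $\kappa$ is small.

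The function $h$ is smooth near $-2$. For $0<t<1$, integration by parts gives
\begin{equation}\label{hformula}
h(2+t)=1+2A-\frac1\pi\int F(2-v)\,\frac\partial{\partial v}\Big(\frac1{(v+t)\sqrt{v(4-v)}}\Big)\,dv .
\end{equation}

\subsection{The lower bounds in Theorem \ref{main}}
Suppose first that $s>3/2$ is not exceptional, and let $V=\frac12x^2+(x-2)_+^s$. This potential is locally of class $\Lambda^s$, and it has the same equilibrium measure and edge coefficients as $V_0$. So all the $e_g(V)$ in \eqref{mainexp} vanish. For $V_0$, the probability that $\max\lambda_i>2+N^{-2/3}$ has a positive limit \cite{TW}. Therefore
\[
\hat Z_N(V)=\E_{V_0}\exp\Big(-N\sum_i(\lambda_i-2)_+^s\Big)\le1-c\big(1-\exp(-N^{1-2s/3})\big),
\]
and $\log\hat Z_N(V)\le-c'N^{1-2s/3}$.

Now let $s=3G-\frac32$ with $G\ge2$, and take $b_m=\kappa$ for all $m\ge m_0$ in \eqref{example}. In \eqref{hformula}, the Taylor remainder of order $r$ of $(v+t)^{-1}$ is $(-t)^rv^{-r}(v+t)^{-1}$. The corresponding remainder of $h(2+t)$ is therefore $(-t)^r$ times a positive quantity comparable to
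\[
\int F(2-v)\,v^{-s}(v+t)^{-1}\,dv\asymp\log(1/t),\qquad t\to0 .
\]
Integrating $\vp'$, we get $|H_2(t)-P_2(t)|\asymp t^r\log(1/t)$. By \eqref{edge2} at $t=\delta$, it follows that $|H_{2,r}(\delta)|\asymp\log(1/\delta)$. In the same way $H_{-2,r}(\delta)=O(1)$. For large $m_0$ the edge coefficients of order less than $r$ are near those of $V_0$. We give the model $V^*$ the Gaussian coefficients of order $r$, and Lemma \ref{slope} yields $|\tau_2|\asymp N^{2-2G}$. By \eqref{logformula}, the remainder in \eqref{mainexp} has exact order $N^{2-2G}\log N=\Delta_s(N)$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{dini}}
Again let $r=3G-3$ and $s=r+\frac32$.

\emph{(i) implies (ii).} We may assume $\omega\ne0$. Put
\[
\eta(\rho)=\int_0^1\omega(v)v^{-1/2}\min(v/\rho,\rho/v)^{1/4}\,\frac{dv}v .
\]
Then $\eta$ satisfies \eqref{slow}, $\int_0^\infty\eta\,d\rho/\rho<\infty$, and $\omega(\rho)\lesssim\rho^{1/2}\eta(\rho)$ for $\rho\le1$. In particular $\eta$ is bounded and $\eta(0+)=0$.

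Repeat the proof of Lemma \ref{edge} with the extension from Remark \ref{weights}. In \eqref{dbH} we gain a factor $\eta$, so that $|f(z)|\lesssim|z|^{r-1}\eta(|z|)$. Thus $\cC f$ is bounded even if $r=0$, and the integral in \eqref{taylor}, with $J=r$, has a limit as $z\to0$. So a coefficient $H_{a,r}$ exists, and $H_a-\sum_{j\le r}H_{a,j}t^j$ is $o(d^r)$ in the norms $[\,\cdot\,]_{s,x}$. As before, $V\in\cA(s,K)$. Choose a model $V^*$ that matches the coefficients of order at most $r$. Then $V$ and $V^*$ are $\eps$-close with $\eps(t)=t^r\eps_1(t)$, where $\eps_1$ is bounded and concave and $\eps_1(0+)=0$. By (A1) it suffices to show that $R_N(V)-R_N(V^*)=o(N^{-2r/3})$. For $G\ge2$ this follows from Proposition \ref{compare} and dominated convergence.

For $G=1$ we have $r=0$, and we use \eqref{sharp} in place of Lemma \ref{cancel}. Let $\eta_0(\rho)=\eta(d_0\rho)+\rho^{1/4}$. By Remark \ref{weights}, the rescaled phase $v$ in the proof of Lemma \ref{cancel} has a derivative with modulus of continuity $O(\rho^{1/2}\eta_0(\rho))$. By the chain rule, the same holds for the potentials $V^\vt$ in the proof of Proposition \ref{compare}. We may therefore extend $v$ with $|\db v|\lesssim|y|^{1/2}\eta_0(|y|)$. By \eqref{Wbound}, the right side of \eqref{sharp} is $O(k)$ for $k\le1$, and $O(\eta(d_0/k)+k^{-1/4})$ for $k\ge1$. Summing over the partition of unity and adding \eqref{outer}, we find
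\[
|R_N(V)-R_N(V^*)|\lesssim\int_0^1\eps_1(t)\min\big(Nt^{3/2},(Nt^{3/2})^{-1/4}\big)\frac{dt}t+\int_{N^{-2/3}}^1\eta\Big(\frac1{N\sqrt t}\Big)\frac{dt}t+e^{-cN}.
\]
The first integral tends to zero by dominated convergence, after scaling. The second is at most $2\int_0^{N^{-2/3}}\eta\,d\rho/\rho$, which also tends to zero.

\emph{(ii) implies (i).} Suppose that (i) fails. Then the numbers $\eta_m=\min(1,2^{m/2}\omega(2^{-m}))$ have infinite sum. Consider \eqref{example} with $|b_m|\le\eta_m$ and with partial sums in $[0,\kappa]$. The derivative of order $3G-2$ of the $m$th bump has modulus of continuity $O(\omega(2^{-m})\min(1,2^m\rho))=O(\omega(\rho))$. The supports are disjoint, so $V$ satisfies the hypotheses of (ii).

If only finitely many $b_m$ are nonzero, then $V$ is smooth. By \eqref{hformula}, the Taylor coefficient of order $r$ of $h-1$ at $2$ is $\gamma\sum b_m+O(2^{-m_0})$, with a constant $\gamma\ne0$. All its other Taylor coefficients of order at most $r$ at $\pm2$ are $O(2^{-m_0})$. Use Lemma \ref{slope}, together with \eqref{e1} when $G=1$. For $\kappa$ small and then $m_0$ large, there is $c>0$ such that
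\[
|e_G(V)|\le c\ \text{ if }\textstyle\sum b_m=0,\qquad|e_G(V)|\ge2c\ \text{ if }\textstyle\sum b_m=\kappa .
\]
Choose $w_1,\dots,w_{G+1}$ such that $\sum_iw_i\,i^{2-2g}$ is $0$ for $0\le g<G$ and $1$ for $g=G$. Put $E_N(V)=N^{2G-2}\sum_iw_i\log\hat Z_{iN}(V)$. Whenever the expansion in (ii) holds, $E_N(V)\to e_G$.

We choose the $b_m$ in finite blocks separated by zeros, with sums alternately $\kappa$ and $-\kappa$ and with constant sign in each block. This is possible however late a block starts, because $\sum\eta_m=\infty$. Let $V_k$ be the smooth potential built from the first $k$ blocks. Choose $N_k\ge k$ with $|E_{N_k}(V_k)-e_G(V_k)|<c/8$. Since $|\log Z_N(V)-\log Z_N(V_k)|\le N^2\|V-V_k\|_\infty$, we can start the next block so late that the final potential $V$ satisfies $|E_{N_k}(V)-E_{N_k}(V_k)|<c/8$. Then $|E_{N_k}(V)|$ is alternately above $7c/4$ and below $5c/4$. So $E_N(V)$ does not converge, and (ii) fails. \qed

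\section{Conclusions}

For regular potentials, the expansion of \cite{EM} depends on smoothness in the following way.

\noindent$\bullet$ With $s>3/2$ derivatives the remainder is $O(N^{1-2s/3})$, with an extra logarithm when $s=9/2,15/2,\dots$. This holds for any number of cuts, and it is already optimal for one cut.

\noindent$\bullet$ Each further genus costs three derivatives. At the threshold $s=3G-3/2$, a Dini condition is necessary and sufficient for the term of genus $G$ to exist throughout the class.

\noindent$\bullet$ Up to the remainder, $\log Z_N+N^2I$ is determined by the support, the masses and the edge coefficients.

We have not treated singular equilibrium measures, nor derivatives with respect to parameters at finite smoothness. The cancellation in Lemma \ref{cancel} uses the determinantal structure, so the argument does not give the optimal remainder at other inverse temperatures.

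\end{document}
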